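\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,times}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\begin{document}

\title{Topological supersolids of every period and every Chern number
with a dipolar Fermi gas in a $3$D optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spinless dipolar Fermi gas in a $3$D optical lattice can combine $p+ip$
pairing with a spontaneous density wave, which then controls its Majorana, Weyl
and Dirac quasiparticles. Numerical studies with a restricted ansatz have found
periods two and three, and Chern numbers up to three. Here we prove that neither
number is bounded. We use Hartree-Fock-Bogoliubov theory for well separated,
translation-invariant layers and keep the full $1/r^3$ attraction in each layer.
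At any coupling and tunneling, every paired ground state is a $p+ip$ superfluid
with one phase and one chirality throughout the stack. At weak interlayer
tunneling, and for every $q\geq3$, a density wave of period $q$ wins over all
other layer profiles, uniformly in the system size. It carries $q-2$ or $q-3$
chiral Majorana modes per period. Between these two phases, the $q$-periodic
ground state has a pair of Weyl nodes that can be moved across the Brillouin zone.
\end{abstract}

\maketitle

Superfluids of spinless fermions host low-energy versions of particles that are
hard to find elsewhere. A $p+ip$ layer has a chiral Majorana mode on its
edge~\cite{RG}, and a stack of such layers can have Weyl nodes in its bulk.
Dipolar gases are natural candidates, because a rapidly rotating field makes the
interaction attractive in the plane of rotation~\cite{Gio,Tang}. This attraction
was predicted to give $p+ip$ pairing in one layer~\cite{LiuYin} and Weyl
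superfluidity in three dimensions~\cite{Liu15}. Uniform Weyl superfluids have
recently been proposed in Raman lattices~\cite{WZ}, and large Chern numbers can
be assembled from a prescribed number of layers~\cite{Huang}. A gas that builds
its own superlattice offers another route. Li \textit{et al.}~\cite{Li} found
that a lattice dipolar gas develops density waves of period two or three along
$z$, with Weyl nodes, Dirac defects and up to three Majorana modes per edge.
Related supersolids have been reported in spin-dependent lattices~\cite{Wang}
and, again with Chern number up to three, in Rydberg-dressed gases~\cite{Ryd}.
However, these results are numerical. In Ref.~\cite{Li} the density is a single
harmonic and all layers share one gap function. This leaves open whether such
states survive when the layers are free to rearrange, and whether the list ends
at three.

Here we show that the list does not end. Near the coupling at which an isolated
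layer becomes empty or full, each layer is either dilute or dense. A dense layer
acts as a wall for the atoms in the dilute ones, so consecutive walls enclose a
quantum well. Virtual tunneling makes the walls avoid each other, and the energy
of a well starts to rise once its highest subband leaves the Fermi sea. These
two effects select the width of the well, and any width can be chosen through
the coupling and the chemical potential. Each occupied subband then adds one
Majorana mode, provided that all subbands pair with the same chirality. We turn
this picture into three theorems, whose complete proofs are in the Supplementary
Materials (SM).

\medskip\noindent\textbf{Effective model}\smallskip

We study the Hamiltonian of Ref.~\cite{Li},
\begin{equation}
\hat H=-\sum_{\langle ij\rangle}t_{ij}(c_i^\dagger c_j+\mathrm{h.c.})
-\mu_0\hat N+\frac12\sum_{i\neq j}V_{i-j}\hat n_i\hat n_j ,
\label{H}
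\end{equation}
where $V_{\mathbf R}=-J(1-3\cos^2\theta)/|\mathbf R|^3$ and $J>0$. The in-plane
hopping and spacing are set to one. The layers, labeled by $l$, have spacing
$a_z$ and are coupled by the hopping $\tau=t_z/t>0$. Within a layer the
attraction is $v(r)=J/|r|^3$, with $v(0)=0$. We define
\[
Z=\sum_{r\neq0}|r|^{-3}=9.03\ldots,\qquad \mu=\mu_0+JZ/2 ,
\]
so that $\mu=0$ is the particle-hole symmetric point.

We work in Hartree-Fock-Bogoliubov (HFB) theory~\cite{BLS} at zero temperature
and fixed $\mu$. The trial states are all quasi-free states that are invariant
under in-plane translations and under translation by $L$ layers, with $L$
arbitrary. No density profile, pairing symmetry or interlayer phase is imposed.
Let $n_l(k)=\langle c^\dagger_{k,l}c_{k,l}\rangle$ and
$\alpha_l(k)=\langle c^\dagger_{-k,l}c^\dagger_{k,l}\rangle$, and let
$\bar n_l=\int n_l$. Momentum integrals are normalized zone averages. The energy
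of $L$ layers per in-plane site is
\begin{align}
E&=\sum_{l=1}^L\Big[\Omega_l-\mu\bar n_l
-2\tau\re\langle c^\dagger_{r,l}c_{r,l+1}\rangle\Big],\label{E}\\
\Omega_l&=\int\varepsilon n_l+\frac{JZ}{2}\bar n_l(1-\bar n_l)
+\frac12\langle n_l,Vn_l\rangle-\frac12\langle\alpha_l,V\alpha_l\rangle .\nonumber
\end{align}
Here $\varepsilon=-2\cos k_x-2\cos k_y$, and $V\geq0$ is convolution with the
Fourier transform $\hat v$ of $v$. The Hartree, exchange and pairing terms all
retain the dipolar tail. Equation~\eqref{E} omits the dipolar forces between
layers, which vanish as $a_z\to\infty$ and are restored below. By a ground state
we mean a minimizer of Eq.~\eqref{E}.

Let $\kappa$ be the Bloch phase across $L$ layers. The Bogoliubov-de Gennes
(BdG) matrix of a ground state is
\begin{equation}
H(h,\Delta)=h\,\sigma_z+(\re\Delta)\sigma_x+(\operatorname{Im}\Delta)\sigma_y .
\label{BdG}
\end{equation}
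The $L\times L$ matrix $h(k,\kappa)$ has hopping $-\tau$ and on-layer energies
$\xi_l=\varepsilon-\mu+JZ(\frac12-\bar n_l)+Vn_l$. The matrix $\Delta$ is
diagonal, with entries $\Delta_l=V\alpha_l$.

\step{Theorem 1. For all $J,\tau>0$, all $\mu$ and all $L$, every ground state is
of one of two kinds. Either it is unpaired and each band of $h$ keeps one sign,
or, up to a global phase and time reversal,}
\begin{equation}
\Delta_l=a_l+ib_l,\qquad \frac{a_l(k)}{\sin k_x}>0,\qquad
\frac{b_l(k)}{\sin k_y}>0
\label{sign}
\end{equation}
\textit{for every layer and every $k$.}\smallskip

At the zeros of the sines the ratios are understood as limits. This sign
structure was seen numerically in one layer~\cite{LiuYin}, and the preference
for chiral pairing within a fixed two-component channel of a uniform system is
known~\cite{Cheng}. Theorem 1 covers all pairing harmonics at once, in a stack
whose layers may have very different densities.

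\medskip\noindent\textbf{Physical mechanism for selecting the topology and the period}\smallskip

When the gap depends on the layer, Eq.~\eqref{BdG} no longer splits into
independent $p+ip$ blocks. Its topology can still be read off exactly. Let $k_*$
run over $\Gamma=(0,0)$, $X=(\pi,0)$, $Y=(0,\pi)$ and $M=(\pi,\pi)$. Let
$N_{k_*}(\kappa)$ count the negative eigenvalues of $h(k_*,\kappa)$, and define
$D_{k_*}$ by
\begin{equation}
\det h(k_*,\kappa)=D_{k_*}-2\tau^L\cos\kappa .
\label{disc}
\end{equation}

\step{Theorem 2. In a paired ground state the quasiparticle gap can close only
on the four lines $k=k_*$. Up to an overall sign set by the chirality, a gapped
slice has Chern number}
\begin{equation}
\mathcal C(\kappa)=N_\Gamma-N_X-N_Y+N_M .
\label{chern}
\end{equation}
\textit{The line $k_*$ carries exactly two Weyl nodes, linear in all three
directions, if $|D_{k_*}|<2\tau^L$. It is gapped if $|D_{k_*}|>2\tau^L$.}\smallskip

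It remains to find the density profile that the gas chooses. An isolated layer
at $\mu=0$ becomes empty or full at $J_c=8/Z\approx0.886$~\cite{LiuYin}. We
approach this point at small $\tau$ by setting
\begin{equation}
J=J_c\Big(1-\frac{\lambda\tau}{4}\Big),\qquad \mu=-\frac{g\tau^2}{8\pi},
\label{scaling}
\end{equation}
with $\lambda,g>0$ fixed. Each layer then has density $O(\tau)$ or $1-O(\tau)$.
We record these two types by the letters $0$ and $1$, so that a stack is a word.

A block of $p$ equal letters is a quantum well, for particles or for holes. Its
subbands have Fermi energies $\tau[\lambda+2\cos\frac{\pi j}{p+1}]$, with
$j=1,\dots,p$. In units of $\tau^2/8\pi$, its kinetic energy is
$-p(\lambda^2+2)+2+f_{p+1}$, where
\begin{equation}
f_n=\sum_{j=1}^{n-1}\Big(2\cos\frac{\pi j}{n}-\lambda\Big)_+^2
\label{f}
\end{equation}
accounts for the subbands that are empty. In the same units, each boundary
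between a dilute and a dense layer gains $\pi$ by virtual tunneling, and each
dense layer costs $g$. Since $\pi>2$, boundaries are favorable. This is the
Peierls instability in the present regime.

Now put $\lambda_q=2\cos(\pi/q)$. For $\lambda_q\leq\lambda<\lambda_{q+1}$,
$f_n$ vanishes for $n\leq q$ and is positive for $n>q$, with asymptotically
linear growth. Hence
\begin{equation}
s_0(\lambda)=\inf_{n>q}\frac{f_n}{n-q}>0 .
\label{s0}
\end{equation}
This kink pins the distance between dense layers to $q$. The mechanism is a
relative of the magic thicknesses of metal films~\cite{Zhang} and of periodic
molecule phases in the Falicov-Kimball model~\cite{GUJ}.

\medskip\noindent\textbf{A toolbox with every period and every Chern number}

\step{Theorem 3. Fix $q\geq2$, a positive
$\lambda_0\in[\lambda_q,\lambda_{q+1})$ and $0<s<s_0(\lambda_0)$. Set
$g=2\pi-4+sq$. There are $\delta,\tau_0>0$, independent of $L$, such that the
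following holds for $|\lambda-\lambda_0|\leq\delta$ and $\tau<\tau_0$.}

\textit{(i) If $q$ divides $L$, every ground state consists of $q-1$ dilute
layers and one dense layer, repeated $L/q$ times, and is a chiral superfluid of
the form \eqref{sign}. As $L\to\infty$, its energy per layer tends to the
infimum over all periodic states.}

\textit{(ii) Fix $\lambda\neq\lambda_q$. For $\tau$ small enough, again
independently of $L$, these ground states are fully gapped. Their Chern number
per period is $q-2$ if $\lambda>\lambda_q$, and $q-3$ if $\lambda<\lambda_q$.}

\textit{(iii) Let $q\geq3$, $\lambda_0=\lambda_q$ and $L=q$. For each
$\kappa_0\in(0,\pi)$ and all small $\tau$, there is an open interval of
$\lambda$ on which every ground state has exactly two Weyl nodes. They lie at
$k=\Gamma$ and $\kappa=\pm\kappa_0+O(\tau^{1/4})$.}\smallskip

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccl}
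 & $N_\Gamma$ & $N_{X,Y}$ & $N_M$ & $\mathcal C$ & spectrum\\ \hline
$\lambda<\lambda_q$ & $q-1$ & 1 & 0 & $q-3$ & gapped\\
$\lambda\simeq\lambda_q$ & $q-1,\ q$ & 1 & 0 & $q-3,\ q-2$ & Weyl\\
$\lambda>\lambda_q$ & $q$ & 1 & 0 & $q-2$ & gapped
\end{tabular}
\end{ruledtabular}
\caption{Phases of the period-$q$ supersolid for $q\geq3$, counted per period.
In the Weyl phase the two values occur on the two sides of the nodes.}
\label{tab}
\end{table}

Table~\ref{tab} lists the resulting phases. Their filling is $1/q+O(\tau)$, and
reversing $\mu$ gives their particle-hole images at $1-1/q+O(\tau)$. By the
bulk-edge correspondence~\cite{RG}, a side surface carries a net number
$|\mathcal C|$ of chiral Majorana modes per period. Every even or odd number
therefore occurs in a ground state of the same Hamiltonian. The count refers to
the shortest period of the layer pattern, so it is not an artifact of an
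enlarged unit cell.

Weyl fermions appear in each of these crystals when the highest subband of the
well crosses the Fermi level. That subband is only $O(\tau^2)$ wide, so a weak
first-order transition could in principle skip the Weyl phase. Part (iii) rules
this out. The slice through either node contains a two-dimensional Dirac cone of
winding number $\pm1$, the invariant used for the Dirac defects of
Ref.~\cite{Li}. The nodes merge at $|D_\Gamma|=2\tau^q$. We do not prove that a
ground state sits exactly at this merging point.

\medskip\noindent\textbf{Estimates and range of validity}\smallskip

The omitted interlayer forces are weak at the spacing $a_z=3.5$ of
Ref.~\cite{Li}. The Hartree coupling between adjacent uniform layers is about
$16\pi^2Je^{-2\pi a_z}\approx4\times10^{-8}J$. The couplings that enter
interlayer exchange and pairing are at most $2J/a_z^3\approx0.05J$. For fixed
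$L$ and $\tau$, the layer pattern and the Chern numbers of gapped slices persist
in the complete HFB theory of Eq.~\eqref{H} once $a_z$ is large enough (see SM).
We have no explicit value for this threshold.

Theorems 1 and 2 need no small coupling or tunneling. Theorem 3 is asymptotic in
$\tau$, with a threshold $\tau_0$ that we have not computed, and the window
$\lambda_{q+1}-\lambda_q\simeq2\pi^2/q^3$ narrows as $q$ grows. The layers are
dilute in particles or holes, so the gap is small, and we claim no increase of
the critical temperature. In-plane density waves and fluctuations beyond HFB
theory are not treated.

\medskip\noindent\textbf{Conclusion}\smallskip

The quantum wells that a layered dipolar Fermi gas forms by itself can be tuned
to any width, and the pairing in the resulting crystal always has a single
chirality. Supersolids of every period, with any number of chiral Majorana modes
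and with movable Weyl nodes, thus arise as HFB ground states of one model.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplementary Materials}\end{center}

\section*{S1. Chirality of the pairing}

Let $\Psi=(c_{k,\kappa},c^\dagger_{-k,-\kappa})$. A trial state is described by
$S=2\langle\Psi\Psi^\dagger\rangle-1$, a Hermitian contraction with
$S(-k,-\kappa)=-\sigma_xS(k,\kappa)^T\sigma_x$. These states form a convex,
weak-$*$ compact set on which $E$ is continuous, so ground states exist. Inner
products without a layer index include a sum over layers, and $\|\cdot\|_1$
denotes the trace norm of a matrix or the $L^1$ norm of a function.

For $h$ even and $\Delta$ odd in $k$, the one-body energy of $h$ minus
$\re\langle\Delta,\alpha\rangle$ equals $-\frac14\int\tr H(h,\Delta)S$ up to a
constant. At each $k$, $\det H$ is a trigonometric polynomial in $\kappa$ with
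top term $\pm\tau^{2L}e^{2i\kappa}$. So $H$ is invertible almost everywhere, and
this linear functional has the unique minimizer $S=\sgn H$, with value
$-\frac14\int\|H\|_1$.

The proof of Theorem 1 replaces pair amplitudes by their moduli, in the spirit
of the $s$-wave arguments of Refs.~\cite{Lieb,BLS}. The following inequality
handles two components. Its proof uses the standard algebra of a pair of
projections~\cite{ASS}.

\step{Lemma 1. If $A,B$ are Hermitian matrices and $-R\leq B\leq R$, then}
\begin{equation}
\|A+B\|_1+\|A-B\|_1\leq2\|A+iR\|_1 .
\label{L1}
\end{equation}
\textit{If $R>0$ and $B=UR=RU$ with $U$ a Hermitian unitary, equality implies
$UA=-AU$.}

\step{Proof.} Let $S_\pm$ be unitary signs of $A\pm B$. Put
$\mathsf X=(S_++S_-)/2$ and $\mathsf Y=(S_+-S_-)/2$. Then
$\mathsf X^2+\mathsf Y^2=1$ and $\mathsf{XY}=-\mathsf{YX}$, so
$W=\mathsf X+i|\mathsf Y|$ is unitary. Half of the left side of Eq.~\eqref{L1} is
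\[
\tr\mathsf XA+\tr\mathsf YB\leq\tr\mathsf XA+\tr|\mathsf Y|R
=\re\tr W^\dagger(A+iR)\leq\|A+iR\|_1 .
\]
Suppose that equality holds. The first step gives
$U\mathsf Y=\mathsf YU=|\mathsf Y|$, and the second gives
$W^\dagger(A+iR)\geq0$. If $|\mathsf Y|$ had a kernel, some $\phi\neq0$ would
satisfy $W\phi=\pm\phi$. Then $\langle\phi,(A+iR)\phi\rangle$ would be real,
contradicting $R>0$. Hence $|\mathsf Y|>0$ and $U\mathsf X=-\mathsf XU$. Adding
the relations $[S_\pm,A\pm B]=0$ gives $[\mathsf X,A]+[|\mathsf Y|,R]=0$.
Hermiticity of $W^\dagger(A+iR)$ then reduces to
$\{\mathsf X,R\}=\{|\mathsf Y|,A\}$. The left side anticommutes with $U$. So
$\{|\mathsf Y|,A+UAU\}=0$, which forces $A+UAU=0$. $\square$

\step{A consequence for two components.} Let $a,b\geq0$ and $\Delta_1,\Delta_2$
be diagonal in the layer index, with $|\Delta_1|=a$ and $|\Delta_2|=b$. We claim
\begin{equation}
\|H(h,\Delta_1+\Delta_2)\|_1+\|H(h,\Delta_1-\Delta_2)\|_1\leq2\|H(h,a+ib)\|_1 .
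\label{dia}
\end{equation}
Multiplying by $\sigma_y$ and relabeling the Pauli matrices shows that, for real
diagonal $u,u'$,
\begin{equation}
\|h\sigma_z+u\sigma_x+iu'\|_1=\|H(h,u+iu')\|_1 .
\label{relabel}
\end{equation}
This norm is unchanged by a global phase or conjugation of the pair field, and
by $h\to-h$. Apply Lemma 1 with $A=H(h,\Delta_1)$, $B=H(0,\Delta_2)$ and $R=b$.
The left side of Eq.~\eqref{dia} is at most
$2\|A+ib\|_1=\|A\rho_z+b\rho_x\|_1$, where $\rho$ is a second set of Pauli
matrices. Write $A\rho_z+b\rho_x=A'+B'$, with $A'=h\sigma_z\rho_z+b\rho_x$ and
$B'=H(0,\Delta_1)\rho_z$. Conjugation by $\sigma_z$ maps $A'+B'$ to $A'-B'$.
Lemma 1 with $R=a$ therefore gives $\|A'+B'\|_1\leq\|A'+ia\|_1$. This equals
$2\|H(h,a+ib)\|_1$ by Eq.~\eqref{relabel}, which proves the claim.

Suppose that equality holds and that $h$ connects neighboring layers. If $b>0$,
the off-diagonal blocks of $UA=-AU$ show that all entries of $\Delta_2$ have the
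same phase. The diagonal blocks give
$\re(\Delta_{1,l}^*\Delta_{2,l})=0$. If $a>0$, the second application of the
lemma shows likewise that all entries of $\Delta_1$ have the same phase.

\step{Positivity of the dipolar kernel.} With
$\theta_y(x)=\sum_{j\in\mathbb Z}e^{-yj^2+ijx}$, we have
\begin{equation}
\hat v(k)=\frac{2J}{\sqrt\pi}\int_0^\infty dy\,\sqrt y\,
[\theta_y(k_x)\theta_y(k_y)-1].
\label{theta}
\end{equation}
By Jacobi's product formula, $\theta_y>0$ everywhere and $\theta_y'<0$ on
$(0,\pi)$. Call a function \emph{type 1} if it is odd in $k_x$ and even in
$k_y$, and \emph{type 2} if the reverse holds. On type 1 functions, restricted
to $(0,\pi)^2$, the kernel of $V$ is proportional to
\[
\int_0^\infty dy\,\sqrt y\,[\theta_y(k_x-k_x')-\theta_y(k_x+k_x')]\,
[\theta_y(k_y-k_y')+\theta_y(k_y+k_y')]>0 .
\]
Also, $V$ maps bounded functions to $C^1$ functions, because
$\sum_r|r|^2v(r)^2<\infty$. Hence, if $\chi\not\equiv0$ is of type 1 and
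nonnegative on $(0,\pi)^2$, then $V\chi/\sin k_x>0$. The limits at $k_x=0,\pi$
are positive by Fatou's lemma and $\theta'_y<0$. The same statements hold for
type 2. Finally, Poisson summation in Eq.~\eqref{theta} shows that $\hat v$ is
Lipschitz, its only singularity being $-2\pi J|k|$ at the origin.

\step{Comparison of states.} Let $S$ be a ground state. Let $\mathcal N[S']$ be
$E[S']$ without its pairing term, and with the concave Hartree term replaced by
its tangent at $S$. Define
$\Phi[\Delta]=\min_{S'}\{\mathcal N[S']-\re\langle\Delta,\alpha'\rangle\}$.
Since $V\geq0$, every odd function $\chi$ obeys
\begin{equation}
E[S]\leq\Phi[V\chi]+\tfrac12\langle\chi,V\chi\rangle .
\label{var}
\end{equation}
As $V$ is injective on odd functions, equality forces $\alpha'=\chi$ for every
minimizer of $\Phi[V\chi]$.

Let $a$ and $b$ be real fields of types 1 and 2. The problem defining
$\Phi[a+ib]$ is convex. It is invariant under each of the two mirrors combined
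with time reversal and a gauge transformation. So it has a minimizer $S^*$ whose
occupations $n^*$ are even in $k_x$ and in $k_y$. Replace the convex exchange
term by its tangent at $n^*$, and call the resulting normal Hamiltonian $h^*$.
For every odd $\Delta$,
\begin{equation}
\Phi[\Delta]\geq c^*-\tfrac14\int\|H(h^*,\Delta)\|_1 ,
\label{dual}
\end{equation}
with $c^*$ independent of $\Delta$. By the first-order condition for a convex
minimum, equality holds for $\Delta=a+ib$, and $S^*=\sgn H(h^*,a+ib)$.

Now split $\alpha=\alpha^{(1)}+\alpha^{(2)}$ into the two types, and set
\[
\chi_1=\sgn(k_x)|\alpha^{(1)}|,\quad\chi_2=\sgn(k_y)|\alpha^{(2)}|,\quad
\chi=\chi_1+i\chi_2,\quad a=V\chi_1,\quad b=V\chi_2 .
\]
Positivity of the kernel gives
$\langle\chi,V\chi\rangle\geq\langle\alpha,V\alpha\rangle$. Put
$\Delta'=a\,\alpha^{(1)}/\chi_1+b\,\alpha^{(2)}/\chi_2$, with undefined phases
set to one. Then $\re\langle\Delta',\alpha\rangle=\langle\chi,V\chi\rangle$.
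Applying Eq.~\eqref{dia} to the pairs of momenta $(k_x,\pm k_y)$ in
Eq.~\eqref{dual} gives $\Phi[a+ib]\leq\Phi[\Delta']$. Therefore
\[
E[S]\leq\Phi[a+ib]+\tfrac12\langle\chi,V\chi\rangle
\leq\Phi[\Delta']+\tfrac12\langle\chi,V\chi\rangle
\leq\mathcal N[S]-\tfrac12\langle\chi,V\chi\rangle\leq E[S].
\]
All of these are equalities, with three consequences.
\begin{enumerate}
\item Within each layer, $\alpha^{(1)}/\chi_1$ and $\alpha^{(2)}/\chi_2$ are
constant phases. Thus $\Delta'=V\alpha$.
\item The state $S$ saturates Eq.~\eqref{dual}. So its normal Hamiltonian is
$h^*$ and $S=\sgn H(h^*,V\alpha)$. Also, Eq.~\eqref{dia} is an equality almost
everywhere.
\item The state $S^*$ has pair amplitude $\chi$.
\end{enumerate}
Let $H=H(h^*,a+ib)$ and $G=(H+i\omega)^{-1}$. From $\{\sigma_x,H\}=2a$ we get
$G\sigma_x+\sigma_xG^\dagger=2GaG^\dagger$. Since
$\sgn H=\frac1{2\pi}\int d\omega\,(G+G^\dagger)$, the third consequence yields
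\[
\chi_{1,l}(k)=\frac1{4\pi}\int\frac{d\kappa}{2\pi}\int d\omega
\sum_{l'}\|G_{ll'}\|_{\rm HS}^2\,a_{l'}(k).
\]
The blocks $G_{l,l\pm1}$ are nonzero at large $\omega$ for almost every
$\kappa$. So if $\chi_1$ is nonzero in one layer, it is nonzero in the
neighboring layers, and hence in all. The same holds for $\chi_2$. If both are
nonzero, the equality case of Eq.~\eqref{dia} gives
$V\alpha=e^{i\vartheta}(a\pm ib)$, which is Eq.~\eqref{sign}.

\step{One component alone is impossible.} Suppose that $\chi_2\equiv0$ and
$\chi_1\not\equiv0$; the opposite case is the same. By the equality case we may
take $\alpha=\chi_1$. Let a tilde denote the exchange $k_x\leftrightarrow k_y$.
It maps $S$ to a ground state with the same layer densities, so
$\Phi[a]=\Phi[\tilde a]=E[S]-\frac12\langle\chi_1,V\chi_1\rangle$. Take $h^*$ to
be the one associated with the field $(a+i\tilde a)/\sqrt2$. On $(0,\pi)^2$,
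apply Lemma 1 with
\[
A=h^*\sigma_z+\tfrac12(a-\tilde a)\sigma_x,\qquad
R=\tfrac12(a+\tilde a),\qquad B=R\sigma_x .
\]
With Eq.~\eqref{relabel}, this gives
\[
\|H(h^*,a)\|_1+\|H(h^*,\tilde a)\|_1\leq2\|H(h^*,(a+i\tilde a)/\sqrt2)\|_1 .
\]
The inequality is strict wherever $a\neq\tilde a$, which includes an open set
near $k_x=0$. The other quadrants contribute equally. Equation~\eqref{dual} then
gives $\Phi[(a+i\tilde a)/\sqrt2]<\Phi[a]$. This contradicts Eq.~\eqref{var} for
$\chi=(\chi_1+i\tilde\chi_1)/\sqrt2$.

\step{Unpaired states.} Suppose that $\alpha\equiv0$ and that a band
$\zeta(k,\kappa)$ of $h$ takes both signs. The determinant formula \eqref{disc}
holds at every $k$ and every energy, so no band is constant in $\kappa$. The
closed sets of $k$ on which $\max_\kappa\zeta\leq0$ or $\min_\kappa\zeta\geq0$
are thus disjoint, and by connectedness they do not cover the zone. Hence
$\zeta(k,\cdot)$ changes sign for an open set of $k$. As $\zeta$ is Lipschitz in
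$\kappa$,
\[
\mathcal M=\int\frac{\sin^2k_x}{\max(|\zeta|,\epsilon)}\to\infty
\qquad(\epsilon\to0).
\]
Rotate the Nambu spin of this band toward $\sigma_x$ by the angle
$\eta\sin k_x/\max(|\zeta|,\epsilon)$. To order $\eta^2$ this costs at most
$\eta^2\mathcal M/4$. Nearest-neighbor pairing alone gains at least
$J\eta^2\mathcal M^2/4L$. For small $\epsilon$ the energy decreases, a
contradiction. This completes the proof of Theorem 1. $\square$

\section*{S2. Chern numbers and nodes}

The relations $\{\sigma_x,H\}=2a$ and $\{\sigma_y,H\}=2b$ show that every
eigenvalue of $H$ has modulus at least $\max(\min_l|a_l|,\min_l|b_l|)$. By
Eq.~\eqref{sign}, zeros can occur only at $k_*$, where $H=h\sigma_z$.

The same bound keeps a gapped slice gapped while $a_l$ and $b_l$ are deformed
linearly to $\sin k_x$ and $\sin k_y$. We may then deform $h(k)$ freely, as long
as it stays invertible at the four points $k_*$. In particular we may make it
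diagonal without changing the four signatures. The result is a direct sum of
two-band models. The Chern number of each is the degree of the map
$k\mapsto(\sin k_x,\sin k_y,\xi)$, normalized to the sphere~\cite{RG}. Counting
preimages of the south pole gives a contribution $\cos k_{*x}\cos k_{*y}$ from
each $k_*$ with $\xi(k_*)<0$. This proves Eq.~\eqref{chern}.

In $\det h$, only the two permutations that wind around the cell depend on
$\kappa$, which gives Eq.~\eqref{disc}. If $|D_{k_*}|>2\tau^L$ there is no zero.
If $|D_{k_*}|<2\tau^L$ there are two simple zeros. At each of them a single
eigenvalue, with eigenvector $\phi$, crosses zero with slope $v_z\neq0$. Since
$h$ is even in $k$, projection on $\phi$ gives
\[
H_{\rm eff}=v_x\,\delta k_x\,\sigma_x+v_y\,\delta k_y\,\sigma_y
+v_z\,\delta\kappa\,\sigma_z,\qquad
v_x=\sum_l|\phi_l|^2\partial_xa_l,\quad v_y=\sum_l|\phi_l|^2\partial_yb_l .
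\]
Both sums are nonzero by Eq.~\eqref{sign}. This proves Theorem 2. $\square$

\section*{S3. Selection of the period}

We assume Eq.~\eqref{scaling}, so $J<J_c<8/9$. Constants implied by $\lesssim$
and $O(\cdot)$ depend on $q$, $\lambda_0$ and $s$, but not on $\tau$ or on the
number of layers.

Let $e=\varepsilon+4$, so that $e(k)+e(k+M)=8$. A word $w$ defines the set of
states with $\bar n_l\leq\frac12$ where $w_l=0$ and $\bar n_l\geq\frac12$ where
$w_l=1$. Let $E(w)$ be the minimal energy in this set for a periodic stack, and
$E^\circ(w)$ that for a stack with open ends. Put $m_l(k)=n_l(k)$ if $w_l=0$,
and $m_l(k)=1-n_l(k+M)$ if $w_l=1$. By particle-hole symmetry, both types have
\begin{gather}
\Omega_l=K_l-\lambda\tau\bar m_l-I(m_l)-P(\alpha_l),\qquad K_l=\int e\,m_l,
\label{Om}\\
I(m)=\tfrac12\iint[\hat v(0)-\hat v(k-k')]\,m(k)m(k'),\qquad
P(\alpha)=\tfrac12\langle\alpha,V\alpha\rangle .\nonumber
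\end{gather}
Every state satisfies $|\alpha_l|^2\leq n_l(1-n_l)$. Estimates stated for dilute
layers apply to dense ones after the shift $k\to k+M$.

\step{Lemma 2. For odd $\alpha$, $P(\alpha)\leq0.371\int e|\alpha|^2$. For a
layer with $\bar m\leq\frac12$, we have $K\geq4\bar m^2$ and
$K-I-P\geq0.007K$.}

\step{Proof.} In real space, $\int e|\alpha|^2$ is the sum over bonds of
$|\hat\alpha(r)-\hat\alpha(r')|^2$. The square ring $\max(|r_x|,|r_y|)=j$ is a
cycle of $8j$ sites, on which $\hat\alpha$ changes sign after $4j$ steps. Its
bonds contribute at least $4\sin^2(\pi/8j)\sum|\hat\alpha|^2$. The four bonds to
the origin add $|\hat\alpha|^2$ at $|r|=1$. The total weight of a site, times
$|r|^3$, is then at least $1.58$ for $j=1$, $1.21$ for $j=2$ and $1.8$ for
$j\geq3$. Hence $P\leq(J/2.4)\int e|\alpha|^2$, which gives the first claim.

Let $0<B<A$ and $y>0$, and define
\[
\varphi(e)=\max_{0\leq m\leq1}\{ym-e[Am-Bm(1-m)]\}.
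\]
This function is convex and nonnegative. The square-lattice density of states is
symmetric about $e=4$ and increases toward that point. So the zone average of a
convex function of $e$ is at most its uniform average over $[0,8]$. Integrating
the maximizing $m$ over $e$ gives
$\partial_y\int_0^\infty\varphi\,de=(y/B)\operatorname{artanh}(B/A)$. Thus the
zone average of $\varphi$ is at most $y^2\operatorname{artanh}(B/A)/16B$.
Optimizing over $y$,
\begin{equation}
\int e\,[Am-Bm(1-m)]\geq\frac{4B}{\operatorname{artanh}(B/A)}\,\bar m^2 .
\label{bath}
\end{equation}
Taking $A=1$ and $B\to0$ gives $K\geq4\bar m^2$.

Nearest neighbors contribute at least $2J(\bar m-K/4)^2$ to
$\frac12\langle m,Vm\rangle$. By $x^2\geq\bar mx-\bar m^2/4$ and
$\bar m\leq\frac12$, this is at least $\frac32J\bar m^2-JK/4$. We also have
$1-J/4>0.777$ and $J(Z-3)/2<2.68$. Therefore
\[
K-I-P-0.007K\geq\int e\,[0.77m-0.371m(1-m)]-2.68\,\bar m^2 .
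\]
For $A=0.77$ and $B=0.371$, the constant in Eq.~\eqref{bath} exceeds $2.82$.
$\square$

\step{Lemma 3. Every minimizer of $E(w)$ or $E^\circ(w)$ has
$K_l\lesssim\tau^2$ for all $l$. Consequently $\bar m_l\lesssim\tau$,
$P(\alpha_l)\lesssim\tau^2$, $\int|k|m_l\lesssim\tau^{3/2}$ and
$I(m_l)\lesssim\tau^{5/2}$.}

\step{Proof.} For distinct layers,
$\gamma_{ll'}(k)=\langle c^\dagger_{k,l'}c_{k,l}\rangle$ obeys
$|\gamma_{ll'}|^2\leq\min\{n_ln_{l'},(1-n_l)(1-n_{l'})\}$. For equal types this
gives $\int|\gamma_{ll'}|\leq(\bar m_l\bar m_{l'})^{1/2}$. For $w_l=0$ and
$w_{l'}=1$ it gives
\[
|\gamma_{ll'}(k)|^2\leq\min\{m_l(k),m_{l'}(k+M)\}
\leq\tfrac18[e(k)m_l(k)+e(k+M)m_{l'}(k+M)] .
\]
In both cases
\begin{equation}
\int|\gamma_{ll'}|\lesssim K_{\max}^{1/2},\qquad K_{\max}=\max_lK_l .
\label{coh}
\end{equation}
Replace a layer with $K_l=K_{\max}$, and its periodic images, by an exactly
empty or full layer of the same type. Leave the state of the other layers
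unchanged. The energy cannot decrease, so Lemma 2 gives
$0.007K_{\max}\lesssim\tau K_{\max}^{1/2}$. The other bounds follow from Lemma
2, the Cauchy-Schwarz inequality and $0\leq\hat v(0)-\hat v(k)\lesssim|k|$.
$\square$

\step{Lemma 4. Removing one bond between layers of opposite type, together with
its periodic images, raises the minimal energy of any word by
$\tau^2/8+O(\tau^{5/2})$.}

\step{Proof.} Label the dilute layer $0$ and the dense layer $1$. By
Eq.~\eqref{Om}, their one-body energies are $e(k)-\lambda\tau-\mu$ and
$e(k)-8+\lambda\tau-\mu$. Rotate $c_{k,0}$ and $c_{k,1}$ into each other by the
$k$-independent angle $O(\tau)$ that diagonalizes
$\big(\begin{smallmatrix}0&-\tau\\-\tau&-8\end{smallmatrix}\big)$. This
Schrieffer-Wolff rotation~\cite{SW} eliminates the bond and shifts the two
levels by $\pm\tau^2/8+O(\tau^4)$. In a state with all $K_l\lesssim\tau^2$, the
shifts contribute $-\tau^2/8+O(\tau^3)$.

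The remaining one-body terms that the rotation affects are $O(\tau)$. To leading
order they change by $O(\tau^2)$ times correlators of distinct layers, and so by
$O(\tau^3)$ in view of Eq.~\eqref{coh}. The functions $m_0$ and $m_1$ change by
$O(\tau^2)$ in $L^1$, so $I$ changes by $O(\tau^3)$. The interlayer pair
amplitude has squared modulus at most $n_0(k)$, so $\alpha_0$ and $\alpha_1$
change by $O(\tau^{3/2})$ in $L^2$. Since $\sqrt P$ is a seminorm bounded by a
multiple of the $L^2$ norm, and $P\lesssim\tau^2$, $P$ changes by
$O(\tau^{5/2})$.

Thus the energy of a state with the bond equals that of the rotated state
without it, minus $\tau^2/8$, up to $O(\tau^{5/2})$. The rotation preserves the
word. Applying it to a minimizer with the bond gives one inequality. Applying
its inverse to the product of the minimizers without the bond gives the other.
$\square$

\step{Lemma 5. In units of $\tau^2/8\pi$ and up to $O(p\sqrt\tau)$,}
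\[
E^\circ(0^p)=-p(\lambda^2+2)+2+f_{p+1},\qquad E^\circ(1^p)=E^\circ(0^p)+gp .
\]
\textit{For the periodic words $0^p$ and $1^p$, replace $2+f_{p+1}$ by
$pf_\infty$, where $f_\infty=\lim_nf_n/n$.}

\step{Proof.} By symmetry it suffices to treat $0^p$, and $\mu\bar m_l$ is only
$O(\tau^3)$. The one-body Hamiltonian $h_0$ is $e(k)-\lambda\tau$ plus the
interlayer hopping. The density of states is $1/4\pi+O(e)$, so its ground energy
is
\[
-\frac{\tau^2}{8\pi}\sum_{j=1}^p\Big(\lambda+2\cos\frac{\pi j}{p+1}\Big)_+^2
+O(p\tau^3).
\]
The identity $\sum_j4\cos^2\frac{\pi j}{p+1}=2(p-1)$ turns this into the stated
expression. It is an upper bound because $I,P\geq0$.

For the lower bound, $I$ is negligible by Lemma 3. The one-body energy exceeds
its minimum by at least $\int\tr|h_0|\gamma(1-\gamma)$, as one sees in the
eigenbasis of $h_0$. We have $|h_0|\geq e-c_0\tau$ for a constant $c_0$, and
$[\gamma(1-\gamma)]_{ll}\geq|\alpha_l|^2$. So the excess is at least
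$\frac34\sum_l\int e|\alpha_{l,>}|^2$, where $\alpha_>$ and $\alpha_<$ are the
parts of $\alpha$ on $e>4c_0\tau$ and on $e\leq4c_0\tau$. As $\alpha_<$ is odd,
$|\hat\alpha_<(r)|\lesssim\|\alpha_<\|_1\min(1,\sqrt\tau|r|)$. With Lemma 2,
\begin{equation}
P(\alpha)\leq2P(\alpha_>)+2P(\alpha_<)
\leq0.742\int e|\alpha_>|^2+O\big(\sqrt\tau\,\|\alpha_<\|_1^2\big).
\label{split}
\end{equation}
The first term is absorbed by the excess. The second is $O(\tau^{5/2})$, since
$\|\alpha_<\|_1\lesssim\tau$. For periodic words, the sum over $j$ becomes an
integral over the band. $\square$

\step{The optimal word.} Up to translation, a nonconstant periodic word is a
concatenation of cells $0^p1^r$. For such words put $F(w)=E^\circ(w)-\tau^2/8$.
By Lemma 4 there is an $\epsilon\lesssim\tau^{5/2}$ with
\begin{equation}
|E(w)-F(w)|\leq\epsilon,\qquad|F(ww')-F(w)-F(w')|\leq\epsilon .
\label{add}
\end{equation}
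Lemmas 4 and 5, with $g=2\pi-4+sq$, give
\begin{align*}
\frac{8\pi}{\tau^2}F(0^p1^r)&=(p+r)\big[s-\lambda^2-2+O(\sqrt\tau)\big]
+\mathcal W(p,r),\\
\mathcal W(p,r)&=[f_{p+1}-s(p+1-q)]+f_{r+1}+(g-s)(r-1).
\end{align*}
At $\lambda=\lambda_0$ we have $\mathcal W(q-1,1)=0$, and Eq.~\eqref{s0} gives
\[
\mathcal W(p,r)\geq\min(s,s_0-s,g-s)\,(|p+1-q|+r-1).
\]
Every cell other than $w_*=0^{q-1}1$ therefore has $\mathcal W/(p+r)$ bounded
below by a positive constant. The corresponding values for the two constant
words, $f_\infty-s$ and $f_\infty+g-s$, are positive because
$f_\infty\geq s_0$. Since $f_n/n$ is Lipschitz in $\lambda$ uniformly in $n$,
this margin over $w_*$ persists for $|\lambda-\lambda_0|\leq\delta$, if $\delta$
is small.

By Eq.~\eqref{add}, the limit $e_*=\lim_NF(w_*^N)/Nq$ exists, and
$|F(w_*^N)-Nqe_*|\leq\epsilon$ for all $N$. Hence
$E(w_*^N)\leq Nqe_*+2\epsilon$. For small $\tau$, every other cell has
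$F\geq(p+r)(e_*+c\tau^2)$ with a fixed $c>0$.

Take a word of length $L$ that contains $\nu\geq1$ such other cells, and cut it
at both ends of each of them. At most $\nu$ stretches of the form $w_*^N$
remain, so
\[
E(w)\geq Le_*+\nu\,[\,2c\tau^2-O(\epsilon)\,]>Le_*+2\epsilon .
\]
The constant words also exceed $Le_*+2\epsilon$. The errors are counted per
defective cell and not per layer, so the required smallness of $\tau$ does not
depend on $L$. Thus $w_*^{L/q}$ is the only minimizing word when $q$ divides
$L$, and $e_*$ is the infimum of the energy per layer.

\step{Topology of the crystal.} Let
$u_l(k)=\int[\hat v(0)-\hat v(k-k')]m_l(k')$. By Eq.~\eqref{Om},
\begin{equation}
\xi_l(k)=\begin{cases}
e(k)-\lambda\tau-\mu-u_l(k),&w_l=0,\\
-e(k+M)+\lambda\tau-\mu+u_l(k+M),&w_l=1 .
\end{cases}
\label{xi}
\end{equation}
Lemma 3 gives $|u_l|+|\nabla u_l|\lesssim\tau$ and $u_l(0)\lesssim\tau^{3/2}$.
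The dilute and dense levels are $8+O(\tau)$ apart, so the bonds between them
shift the eigenvalues of $h$ by $O(\tau^2)$. Per period, the spectrum of $h$ is
as follows.
\begin{itemize}
\item At $\Gamma$, one level is near $-8$. The others are
$-\tau[\lambda+2\cos(\pi j/q)]+O(\tau^{3/2})$, with $j=1,\dots,q-1$.
\item At $X$ and $Y$, one level is near $-4$ and the others are near $4$.
\item At $M$, one level is $\lambda\tau+O(\tau^{3/2})$ and the others are near $8$.
\end{itemize}
The lowest band changes sign between $\Gamma$ and $M$, so Theorem 1 gives
Eq.~\eqref{sign}. For small $\delta$, only the level $j=q-1$ at $\Gamma$ can
change sign, and it does so at $\lambda=\lambda_q+O(\sqrt\tau)$. Theorem 2 now
gives the gapped rows of Table~\ref{tab}. This proves parts (i) and (ii) of
Theorem 3. $\square$

\section*{S4. Weyl nodes in the ground state}

Let $L=q\geq3$. The main step is to show that any two ground states $S,S'$ at
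the same parameters satisfy
\begin{equation}
|D_\Gamma-D'_\Gamma|\lesssim\tau^{q+1/4}.
\label{rigid}
\end{equation}
Translate $S'$ so that the dense layers coincide, and write $\delta S=S'-S$. We
have $S=\sgn H$ and $S'^2=1$, so $\tr|H|(\delta S)^2=2\tr H(S-S')$, a standard
identity in Hartree-Fock theory~\cite{BBHS}. As $E$ is quadratic and
$E[S']=E[S]$,
\begin{equation}
\mathcal X\equiv\tfrac18\int\tr|H|(\delta S)^2
=\sum_l[I(\delta m_l)+P(\delta\alpha_l)] .
\label{X}
\end{equation}

Let $e_l=e(k)$ on dilute layers and $e_l=e(k+M)$ on the dense one, and let
$d=\min_le_l$. By Eq.~\eqref{xi} and $|\Delta_l|\lesssim\sqrt P\lesssim\tau$, we
have $H=\operatorname{diag}(\pm e_l)\sigma_z+O(\tau)$. The matrix absolute value
is Lipschitz in fixed dimension, so $|H|\geq\operatorname{diag}(e_l)-c_1\tau$
for some $c_1$. Define
\[
\Lambda=\{k:d\leq4c_1\tau\},\qquad x=\int_\Lambda\|\delta S\| ,
\]
where the integral includes the average over $\kappa$. Outside $\Lambda$ we have
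$|H|\geq\frac34\operatorname{diag}(e_l)$. Therefore
\[
\mathcal X\geq\tfrac34\sum_l\int_{\Lambda^c}e_l|\delta\alpha_l|^2,\qquad
\mathcal X\gtrsim\int_{\Lambda^c}d\,\|\delta S\|^2 .
\]
The estimate \eqref{split} also holds for the two discs that make up $\Lambda$.
It gives $\sum_lP(\delta\alpha_l)\leq0.99\mathcal X+O(\sqrt\tau x^2)$.

Let $\phi$ be the particle basis vector of a dilute layer, and $\Pi=(1-S)/2$.
The occupation of this orbital is $\|\Pi\phi\|^2$. From
$(e_l+|H|)\Pi\phi=\Pi(e_l-H)\phi=O(\tau)$ we get $\|\Pi\phi\|\lesssim\tau/e_l$.
The same holds for $S'$, and for holes in the dense layer. So occupations differ
by at most $O(\min(1,\tau/e_l)\|\delta S\|)$. Using the Cauchy-Schwarz
inequality with $\int_{\Lambda^c}d^{-3}\lesssim\tau^{-2}$ and
$\int_{\Lambda^c}d^{-2}\lesssim\tau^{-1}$,
\begin{equation}
\|\delta m_l\|_1\lesssim x+\sqrt{\mathcal X},\qquad
\int|k||\delta m_l|\lesssim\sqrt\tau\,(x+\sqrt{\mathcal X}).
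\label{dm}
\end{equation}
The product of these two bounds controls $I(\delta m_l)$. For small $\tau$,
Eq.~\eqref{X} then yields $\mathcal X\lesssim\sqrt\tau x^2$.

Suppose now that $|\Delta_l|\leq\eta$ on $\Lambda$, with
$\tau^2\leq\eta\leq\tau$. Because $|\nabla u_l|\lesssim\tau$, each eigenvalue of
$h$ is monotone along rays from the center $k_*$ of either disc, with slope
$\gtrsim|k-k_*|$, outside a radius $O(\tau)$. So for $y\geq\eta$, the part of
$\Lambda$ where $H$ has an eigenvalue in $[-y,y]$ has area $O(y)$. Split the
integral for $x$ at $y=\eta$, and apply the Cauchy-Schwarz inequality on the
remaining part. This gives $x\lesssim\eta+\sqrt{\mathcal X\ln(1/\tau)}$.
Together with $\mathcal X\lesssim\sqrt\tau x^2$, it implies
\begin{equation}
x\lesssim\eta,\qquad\mathcal X+P(\delta\alpha_l)\lesssim\sqrt\tau\,\eta^2 .
\label{boot}
\end{equation}

On $\Lambda$,
\[
|\Delta_l(k)|\leq\sum_rv(r)|\hat\alpha_l(r)||\sin k\cdot r|
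\lesssim\tau^{1/4}\sqrt{P(\alpha_l)} .
\]
By Lemma 3 we may first take $\eta=O(\tau^{5/4})$. Apply Eq.~\eqref{boot} to the
ground state $S'=\sigma_zS\sigma_z$, for which $\delta\alpha=-2\alpha$. This
gives $P(\alpha_l)\lesssim\tau^3$, so we may in fact take $\eta=O(\tau^{7/4})$.

For a general $S'$, Eqs.~\eqref{xi}, \eqref{dm} and \eqref{boot} now give
$\delta\xi_l(\Gamma)=O(\tau^{9/4})$ on dilute layers and $O(\tau^{7/4})$ on the
dense one. The matrix $h(\Gamma,\kappa)$ has $q-1$ rows of size $O(\tau)$ and one
row of size $O(1)$. The cofactors of these diagonal entries are thus
$O(\tau^{q-2})$ and $O(\tau^{q-1})$, respectively. This proves
Eq.~\eqref{rigid}.

At $\lambda=\lambda_q\pm\delta$, the spectrum found in Sec.~S3 shows that
$D_\Gamma$ has opposite signs and modulus $\gtrsim\tau^{q-1}$. Consider the set
of $\lambda$ in this interval for which some ground state has
$D_\Gamma\geq2\tau^q\cos\kappa_0$, and the set for which some ground state obeys
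the reverse inequality. Both are nonempty, and together they cover the interval.
Both are closed, since weak-$*$ limits of ground states are ground states and
$D_\Gamma$ is continuous. So they share a point. By Eq.~\eqref{rigid}, every
ground state at that point has
\[
D_\Gamma=2\tau^q[\cos\kappa_0+O(\tau^{1/4})] .
\]
By compactness the same holds on an open interval around it. The other three
lines remain gapped, and Theorem 2 gives part (iii). $\square$

\section*{S5. Dipolar forces between layers}

We sum over each plane first. By Poisson summation, the Hartree coupling between
uniform layers a distance $|l|a_z$ apart is
\[
2\pi J\sum_{\mathbf G\in2\pi\mathbb Z^2}|\mathbf G|\,e^{-|\mathbf G||l|a_z}.
\]
This is the source of the estimate in the main text, and its sum over $l\neq0$
vanishes as $a_z\to\infty$. The interlayer part of $V_{\mathbf R}$ tends to zero
in both $\ell^\infty$ and $\ell^2$. The normal and anomalous correlators of any
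state are bounded in $\ell^2$. Hence the interlayer contributions to the energy
per layer and to the BdG matrix vanish as $a_z\to\infty$, uniformly in the state
and in the momentum.

Fix $L$, $\tau$, $J$ and $\mu$. Any sequence of minimizers of the complete HFB
functional with $a_z\to\infty$ has a subsequence that converges to a minimizer
of Eq.~\eqref{E}. Along it, the layer densities converge and the BdG matrices
converge uniformly. The layer pattern and the Chern numbers of gapped slices
therefore persist for all sufficiently large $a_z$. In case (iii) the slices
$\kappa=0$ and $\kappa=\pi$ keep Chern numbers that differ by one, so a
topologically charged gap closing remains between them.

\begin{thebibliography}{99}
\bibitem{RG} N. Read and D. Green, Phys. Rev. B \textbf{61}, 10267 (2000).
\bibitem{Gio} S. Giovanazzi, A. G\"orlitz, and T. Pfau, Phys. Rev. Lett.
\textbf{89}, 130401 (2002).
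\bibitem{Tang} Y. Tang, W. Kao, K.-Y. Li, and B. L. Lev, Phys. Rev. Lett.
\textbf{120}, 230401 (2018).
\bibitem{LiuYin} B. Liu and L. Yin, Phys. Rev. A \textbf{86}, 031603 (2012).
\bibitem{Liu15} B. Liu, X. Li, L. Yin, and W. V. Liu, Phys. Rev. Lett.
\textbf{114}, 045302 (2015).
\bibitem{WZ} Y.-H. Wang and X.-C. Zhou, arXiv:2611.04015.
\bibitem{Huang} B. Huang, C. F. Chan, and M. Gong, arXiv:1408.3163.
\bibitem{Li} S. Li, M. Arzamasovs, H. Li, F. Li, and B. Liu, Phys. Rev. A
\textbf{104}, 033312 (2021); arXiv:1904.09118.
\bibitem{Wang} H.-Y. Wang, Z. Zheng, L. Zhuang, and W.-M. Liu, arXiv:1709.02688.
\bibitem{Ryd} \textit{Chiral odd Chern number lattice supersolidity with tunable
unpaired Majorana fermions in a Rydberg-dressed Fermi gas}, arXiv:2307.03375.
\bibitem{BLS} V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys.
\textbf{76}, 3 (1994).
\bibitem{Cheng} M. Cheng, K. Sun, V. Galitski, and S. Das Sarma, Phys. Rev. B
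\textbf{81}, 024504 (2010).
\bibitem{Zhang} Z. Zhang, Q. Niu, and C.-K. Shih, Phys. Rev. Lett. \textbf{80},
5381 (1998).
\bibitem{GUJ} C. Gruber, D. Ueltschi, and J. J\k{e}drzejewski, J. Stat. Phys.
\textbf{76}, 125 (1994).
\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
\bibitem{ASS} J. Avron, R. Seiler, and B. Simon, J. Funct. Anal. \textbf{120},
220 (1994).
\bibitem{SW} J. R. Schrieffer and P. A. Wolff, Phys. Rev. \textbf{149}, 491
(1966).
\bibitem{BBHS} V. Bach, J.-M. Barbaroux, B. Helffer, and H. Siedentop, Commun.
Math. Phys. \textbf{201}, 445 (1999).
\end{thebibliography}

\end{document}
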